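\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E_s}
\newcommand{\one}{\mathbf 1}
\newcommand{\ld}{\underline{\delta}}

\title{Comparing Hecke Coefficients by Sums of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chiriac and Jorza on the signs of
Hecke coefficients, and of their differences, for unitary cuspidal
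representations of $\GL(2)$ over number fields. It combines two polynomial
identities with the symmetric square lift and the positivity of
Rankin--Selberg coefficients, and gives larger densities under weaker
hypotheses. For arbitrary linear combinations of Hecke coefficients we obtain
a density bound in closed form, and prove that it is never smaller than their
max--min bound.
\end{abstract}

\maketitle

\section*{Introduction}

The Hecke coefficients $a_v(\pi)$ of a unitary cuspidal representation $\pi$
of $\GL(2,\A_F)$ with trivial central character are real, and one expects
each sign to occur often. For non-CM Hilbert modular forms of regular weight
this follows from the Sato--Tate theorem \cite{BGG}, but no such theorem is
available for Maass forms. Weaker conclusions can be drawn from
Rankin--Selberg theory when the coefficients are bounded \cite{KLSW}. In this
way Chiriac \cite{Ch} showed that the eigenvalues of one holomorphic newform
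lie below those of another on a set of primes of density at least $1/16$.

Chiriac and Jorza \cite[Theorem A]{CJ} removed the need for boundedness. For
non-isomorphic $\pi_1,\pi_2$ with trivial central character, neither of them
solvable polyhedral, their theorem says that $\{v\mid a_v(\pi_i)<0\}$ and
$\{v\mid a_v(\pi_1)<a_v(\pi_2)\}$ have upper Dirichlet density at least
$0.1118$ and $0.0414$ respectively. Our first result contains this statement.

\begin{theoremletter}\label{TA}
Let $F$ be a number field, and let $\pi_1\not\simeq\pi_2$ be non-dihedral
unitary cuspidal representations of $\GL(2,\A_F)$ with trivial central
character. Then
\begin{enumerate}
\item $\{v\mid a_v(\pi_i)<0\}$ has lower Dirichlet density at least $1/5$;
\item $\{v\mid a_v(\pi_1)<a_v(\pi_2)\}$ has lower Dirichlet density at least
$1/20$.
\end{enumerate}
\end{theoremletter}

The proof in \cite{CJ}, the only earlier one known to us, sorts the places by
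the size of $a_v(\Sym^4\pi_i)$. It estimates each range using the poles of
fourfold product $L$-functions, passes to subsequences along which the
relevant densities exist, and ends with an optimization carried out by
computer. We instead majorize the indicator function of the complementary set
by a sum of squares of linear combinations of Hecke coefficients. The
majorization holds however large the coefficients are, so no sorting is
needed. Only upper bounds for the means of the squares are required, so the
higher prime powers in the Euler products can be discarded without being
estimated. The only functorial lift involved is the symmetric square.

The two numerical bounds in \cite{CJ} are derived from a general theorem on
linear combinations \cite[Theorem 2.5]{CJ}, whose conclusion is a max--min
expression. Our second result has the same hypotheses as that theorem.

\begin{theoremletter}\label{TB}
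Let $\pi_1,\ldots,\pi_r$ be pairwise non-isomorphic self-dual unitary
cuspidal representations of $\GL(2,\A_F)$, none of them solvable polyhedral.
Suppose that $\lambda_1,\ldots,\lambda_r\in\C$ are not all zero and that
$\sum_i\lambda_ia_v(\pi_i)$ is real at every unramified place $v$. Then
$\{v\mid\sum_i\lambda_ia_v(\pi_i)<0\}$ has lower Dirichlet density at least
\[
\frac3{16}\left(\frac{\sum_i|\lambda_i|^2}
{\left(\sum_i|\lambda_i|\right)^2}\right)^{4/3}.
\]
\end{theoremletter}

This number is always at least the max--min expression
(Proposition~\ref{p:compare}), so Theorem~\ref{TB} implies
\cite[Theorem 2.5]{CJ} for every $r$ and all $\lambda_i$. We also recover the
result \cite[Theorem B]{CJ} on large coefficients
(Proposition~\ref{p:large}). We do not revisit the parts of \cite{CJ} that
assume functoriality on $\GL(n)$ or the Ramanujan conjecture.

The ingredients have been used before. Testing Hecke coefficients against a
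polynomial goes back to Serre's letter to Shahidi \cite[Appendix]{Sh94}. The
work closest in method is that of Kumari and Sengupta \cite{KuSe} and of
Kumari, Sali and Walji \cite{KSW}, who combine even polynomials with
asymptotic moments to study $|a_p|$ for Maass forms of level one. Density
estimates from Rankin--Selberg positivity are due to Ramakrishnan \cite{Ra},
and the identity behind our Lemma~\ref{l:square} appears in
\cite[proof of Theorem 4.1]{CJ}; see also \cite[\S4]{LP}. Walji \cite{Wa} used
fourth moments in place of the Ramanujan bound to study
$a_v(\pi_1)\neq a_v(\pi_2)$, and Tsang \cite{Ts} adapted that method to
$|a_v(\pi_1)|>|a_v(\pi_2)|$. Finally, it is classical that the second and
fourth moments of a centered random variable bound the probability of each
sign from below \cite{Be,LR}, and our quartic \eqref{eq:Q} is a form of that
principle. What we add is the choice of majorants for which positivity alone
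proves Theorem~\ref{TA}, together with the bound of Theorem~\ref{TB} and its
comparison with \cite{CJ}.

In \S\ref{s:aut} we state the results that we quote and deduce a mean square
inequality. Theorem~\ref{TA} is proved in \S\ref{s:gl2} and Theorem~\ref{TB}
in \S\ref{s:linear}. The comparison with the max--min bound, on which neither
proof depends, is in \S\ref{s:compare}.

\section*{Notations}

Throughout, $F$ is a number field and $q_v$ is the norm of a finite place $v$.
We fix a finite set $S$ of places containing the archimedean ones and those at
which a representation under discussion ramifies. If $\sigma$ has Satake
parameters $\alpha_{v,j}$ at $v\notin S$, put
$a_{v,k}(\sigma)=\sum_j\alpha_{v,j}^k$ and $a_v(\sigma)=a_{v,1}(\sigma)$. The
function $v\mapsto a_v(\sigma)$ is written $a(\sigma)$. The trivial
representation $\one$ of $\GL(1,\A_F)$ counts as cuspidal, and $a(\one)=1$.

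For $s>1$ and a function $f$ on the places outside $S$, set
\[
\E[f]=\frac{\sum_{v\notin S}f(v)q_v^{-s}}{\sum_{v\notin S}q_v^{-s}}.
\]
All limits and error terms refer to $s\to1^+$. The denominator is
$-\log(s-1)+O(1)$, so the lower Dirichlet density of a set $\mathcal F$ of
places is $\ld(\mathcal F)=\liminf\E[1_{\mathcal F}]$. The upper Dirichlet
density is the corresponding $\limsup$.

\section{Automorphic representations and mean squares}\label{s:aut}

We quote three results. The third is not used for Theorem~\ref{TA}.

\begin{enumerate}
\item (Jacquet--Shalika \cite{JS}, Shahidi \cite{Sh81}.) Let $\sigma$ and
$\tau$ be unitary cuspidal representations of $\GL(m,\A_F)$ and
$\GL(n,\A_F)$. The series
\[
\log L^S(\sigma\times\tau^\vee,s)=\sum_{v\notin S}\sum_{k\geq1}
\frac{a_{v,k}(\sigma)\overline{a_{v,k}(\tau)}}{kq_v^{ks}}
\]
converges absolutely for $s>1$. At $s=1$ the function
$L^S(\sigma\times\tau^\vee,s)$ has a simple pole if $\sigma\simeq\tau$, and a
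finite nonzero limit otherwise. Thus the series is $-\log(s-1)+O(1)$ in the
first case and $O(1)$ in the second.

\item (Gelbart--Jacquet \cite{GJ}.) Let $\pi$ be a unitary cuspidal
representation of $\GL(2,\A_F)$ with trivial central character. If $\pi$ is
not dihedral, then $\Sym^2\pi$ is a unitary cuspidal representation of
$\GL(3,\A_F)$, and
\[
a(\Sym^2\pi)=a(\pi)^2-1.
\]

\item (Kim \cite{Ki}, Kim--Shahidi \cite{KiSh}.) If moreover $\pi$ is not
solvable polyhedral (dihedral, tetrahedral or octahedral), then $\Sym^4\pi$ is
a unitary cuspidal representation of $\GL(5,\A_F)$, and
\[
a(\Sym^4\pi)=a(\pi)^4-3a(\pi)^2+1.
\]
\end{enumerate}

A unitary cuspidal $\pi$ on $\GL(2)$ with central character $\omega$ satisfies
$\overline\pi\simeq\pi^\vee\simeq\pi\otimes\omega^{-1}$. Hence $a(\pi)$ is
real if $\omega$ is trivial. Also, $\omega$ is trivial if $\pi$ is self-dual
and not dihedral, since only dihedral representations have nontrivial
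self-twists.

\begin{lemma}\label{l:square}
Let $\sigma_1,\ldots,\sigma_n$ be pairwise non-isomorphic unitary cuspidal
representations, of any ranks, and let $c_1,\ldots,c_n\in\R$. Then
$\E\big[|\sum_ic_ia(\sigma_i)|^2\big]$ is finite for $s>1$ and is at most
$\sum_ic_i^2+o(1)$.
\end{lemma}

\begin{proof}
Adding the nonnegative terms with $k\geq2$ and expanding the square, we get
\[
\sum_{v\notin S}\frac{|\sum_ic_ia_v(\sigma_i)|^2}{q_v^s}
\leq\sum_{v\notin S}\sum_{k\geq1}
\frac{|\sum_ic_ia_{v,k}(\sigma_i)|^2}{kq_v^{ks}}
=\sum_{i,j}c_ic_j\log L^S(\sigma_i\times\sigma_j^\vee,s).
\]
By the first quoted result the right side is
$-\big(\sum_ic_i^2\big)\log(s-1)+O(1)$.
\end{proof}

\section{Hecke coefficients for one or two representations}\label{s:gl2}

Suppose that a function $R\geq0$ is at least $M>0$ at every place outside a
set $\mathcal F$. Then $1_{\mathcal F}\geq1-R/M$, so
\begin{equation}\label{eq:markov}
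\ld(\mathcal F)\geq1-\frac{\limsup\E[R]}{M}.
\end{equation}
We build such functions from the polynomial
\begin{equation}\label{eq:Q}
Q(z)=(z^2-2)^2+(z+1)^2=5+z(z+2)(z-1)^2,
\end{equation}
which is nonnegative on $\R$ and at least $5$ for $z\geq0$.

\begin{proof}[Proof of Theorem \ref{TA}]
(1): Put $x=a(\pi_i)$. Since $x^2-2=a(\Sym^2\pi_i)-a(\one)$ and
$x+1=a(\pi_i)+a(\one)$, Lemma~\ref{l:square} gives
$\limsup\E[Q(x)]\leq2+2=4$. As $Q(x)\geq5$ wherever $x\geq0$, inequality
\eqref{eq:markov} yields $\ld(\{x<0\})\geq1-4/5=1/5$.

(2): Put $x=a(\pi_1)$, $y=a(\pi_2)$ and
\[
R=(x-y+4)^2+4(x+y)^2+\tfrac12(x^2-8)^2+\tfrac12(y^2-8)^2.
\]
The last three terms add up to $64-4(x-y)^2+\frac12(x^4+y^4)$, so
\[
R=16\,Q\Big(\frac{x-y}4\Big)
+\left[\frac{x^4+y^4}2-\Big(\frac{x-y}2\Big)^4\right].
\]
The bracket is nonnegative by convexity of the fourth power. Hence $R\geq80$
wherever $x\geq y$. Now $x^2-8=a(\Sym^2\pi_1)-7a(\one)$, and likewise for $y$.
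Applying Lemma~\ref{l:square} to each of the four squares in $R$ gives
\[
\limsup\E[R]\leq(1+1+16)+4(1+1)+\tfrac12(1+49)+\tfrac12(1+49)=76.
\]
By \eqref{eq:markov}, $\ld(\{x<y\})\geq1-76/80=1/20$.
\end{proof}

\begin{remark}
The representations $\Sym^2\pi_1$ and $\Sym^2\pi_2$ never occur in the same
square, so they are allowed to be isomorphic. In particular the proof covers
twist equivalent pairs, which are included in the statement of
\cite[Theorem A]{CJ} but not in the computation \cite[Corollary 2.6]{CJ}.
\end{remark}

The same polynomial detects large coefficients.

\begin{proposition}\label{p:large}
Suppose that the unitary cuspidal representation $\pi$ of $\GL(2,\A_F)$ is not
solvable polyhedral and that its central character is trivial. Then
$\ld(\{v\mid|a_v(\pi)|>1\})\geq3/20$.
\end{proposition}

\begin{proof}
Put $b=a(\Sym^2\pi)$ and $c=a(\Sym^4\pi)$, so that $b^2=1+b+c$. The function
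\[
R=4\,Q(-b/\sqrt2)=(c+b-3)^2+(2-\sqrt2\,b)^2
\]
is at least $20$ wherever $b\leq0$, that is, wherever $|a(\pi)|\leq1$.
Lemma~\ref{l:square} gives $\limsup\E[R]\leq11+6=17$, and we conclude by
\eqref{eq:markov}.
\end{proof}

The bound in \cite[Theorem B]{CJ} is $0.001355$, for the upper density. For
Maass forms of level one, \cite{KuSe} has the larger constant $0.16488$.

\section{Linear combinations of Hecke coefficients}\label{s:linear}

Let $\pi_1,\ldots,\pi_r$ be as in Theorem~\ref{TB}. Their central characters
are trivial, so the functions $x_i=a(\pi_i)$ are real. Although
Lemma~\ref{l:square} is only an upper bound, it determines their first two
moments.

\begin{lemma}\label{l:moments}
We have $\E[x_i]\to0$, $\E[x_i^2]\to1$, and $\E[x_ix_j]\to0$ for $i\neq j$.
Moreover $\E[x_i^8]\leq14+o(1)$.
\end{lemma}

\begin{proof}
Since $x_i^4=2a(\one)+3a(\Sym^2\pi_i)+a(\Sym^4\pi_i)$, Lemma~\ref{l:square}
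gives the last assertion, with $14=4+9+1$. In particular all the averages in
the statement converge absolutely.

Let $g$ be either $x_i$ or $x_i^2-1=a(\Sym^2\pi_i)$. For fixed
$\varepsilon>0$ and either sign, Lemma~\ref{l:square} gives
\[
1\pm2\varepsilon\,\E[g]\leq\E[(1\pm\varepsilon g)^2]
\leq1+\varepsilon^2+o(1).
\]
Thus $\limsup|\E[g]|\leq\varepsilon/2$ for every $\varepsilon>0$, which proves
the first two assertions. For $i\neq j$ and either sign we then have
\[
2\pm2\,\E[x_ix_j]+o(1)=\E[(x_i\pm x_j)^2]\leq2+o(1),
\]
which proves the third.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TB}]
Rescale so that $\sum_i|\lambda_i|=1$, and put $A=\sum_i|\lambda_i|^2$ and
$f=\sum_i\lambda_ix_i$. Since $f$ is real,
$f^2=\sum_{i,j}\lambda_i\overline{\lambda_j}x_ix_j$. By convexity,
$f^8\leq\sum_i|\lambda_i|x_i^8$. Lemma~\ref{l:moments} therefore gives
\[
\E[f]\to0,\qquad\E[f^2]\to A,\qquad\E[f^8]\leq14+o(1).
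\]
Let $P(z)=7z^2-6z-z^8$. For $z\geq0$ we have $z^8+6z\geq7z^2$ by the AM--GM
inequality, so $P(z)\leq0$. For all real $z$,
\[
14-P(z)=(z^4-2)^2+\big(2z^2-\tfrac52\big)^2+3(z+1)^2+\tfrac34>0.
\]
Hence $14\cdot1_{\{f<0\}}\geq P(tf)$ for every $t>0$. Averaging, with
$t^2=A^{1/3}/2$, we obtain
\[
14\,\ld(\{f<0\})\geq7At^2-14t^8=\tfrac{21}8A^{4/3},
\]
that is, $\ld(\{f<0\})\geq\frac3{16}A^{4/3}$.
\end{proof}

\section{Comparing the density bounds}\label{s:compare}

We recall the bound of \cite[Theorem 2.5]{CJ}. It is unchanged when the
$\lambda_i$ are rescaled, so we keep $\sum_i|\lambda_i|=1$ and
$A=\sum_i|\lambda_i|^2$. Put
\[
T=2\sum_i|\lambda_i|^4+6\sum_{i<j}|\lambda_i\lambda_j|^2
+24\sum_{i<j<k<l}|\lambda_i\lambda_j\lambda_k\lambda_l|
\]
if the $\pi_i$ are pairwise twist inequivalent, and $T=2$ otherwise. Given
$1<X_0<\cdots<X_m$, write
\[
w_k=\sqrt{X_k+13/4},\qquad B_k=\sqrt{w_k+3/2}.
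\]
Call $(y,y_1,\ldots,y_m)$ admissible if its entries are nonnegative with sum
at most $r$, and set
\[
N=A-\frac{\sqrt{yT}}{X_m}-\frac{(Ty^3)^{1/4}B_0}{X_m^{3/2}}
-2\sum_{k=1}^m\frac{(w_k-w_0)y_k}{X_{k-1}^2}
-T^{1/4}\sum_{k=1}^m\frac{(B_k-B_0)y_k^{3/4}}{X_{k-1}^{3/2}}.
\]
The bound in question is the maximum over the $X_k$ of the minimum of
$N/(2w_0+3)$ over admissible tuples. It is positive for each $m$, because all
the subtracted terms tend to $0$ uniformly when $X_k=X_0+k$ and
$X_0\to\infty$.

\begin{proposition}\label{p:compare}
For all $m$ and all $1<X_0<\cdots<X_m$, some admissible tuple satisfies
$N/(2w_0+3)\leq\frac3{16}A^{4/3}$.
\end{proposition}

\begin{proof}
We have $1/r\leq A\leq1$, and we claim that $T\geq1/18$. Only the twist
inequivalent case needs an argument. There the first two terms of $T$ add up
to at least $2A^2$. The third is the probability that four indices, drawn
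independently with weights $|\lambda_i|$, are distinct. Each of the six pairs
coincides with probability $A$, so
\[
T\geq2A^2+\max(0,1-6A)\geq\tfrac1{18},
\]
the minimum being attained at $A=1/6$.

Write $w=w_0$ and $u=A^{1/3}w^{1/2}$. Since
$2w+3\geq2\sqrt{6w}\geq\frac{24}5w^{1/2}$, it suffices to find an admissible
tuple with $N/A\leq\frac9{10}u$. If $u\geq10/9$, the zero tuple works. Suppose
then that $u<10/9$. Note that $X_k<w_k^2$, and that every term subtracted in
$N$ is nonnegative.

If $w_m\leq4w/3$, take $y=r$ and all $y_k=0$. Then
\[
1-\frac NA\geq\frac{\sqrt{rT}}{AX_m}
\geq\frac9{16\sqrt{18}\,A^{3/2}w^2}
\geq\frac1{8A^{4/3}w^2}=\frac1{8u^4}.
\]
Otherwise let $k\geq1$ be the least index with $w_k>4w/3$, and take $y_k=r$
and all other entries zero. Then $X_{k-1}<16w^2/9$, and since $u^2<27/16$,
\[
1-\frac NA\geq\frac{2(w_k-w)r}{AX_{k-1}^2}
\geq\frac{27}{128A^2w^3}=\frac{27}{128u^6}\geq\frac1{8u^4}.
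\]
In both cases $N/A\leq1-1/(8u^4)$. This is less than $\frac9{10}u$, because
the AM--GM inequality for four copies of $9u/40$ and one of $1/(8u^4)$ gives
\[
\frac{9u}{10}+\frac1{8u^4}
\geq5\left(\frac{9^4}{8\cdot40^4}\right)^{1/5}
=\left(\frac{32805}{32768}\right)^{1/5}>1.\qedhere
\]
\end{proof}

\end{document}
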